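\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spherically Symmetric Solutions of the Euler-Poisson Equations]
{A Short Proof of Global Existence for the Compressible Euler-Poisson Equations with Large Spherically Symmetric Data}
\author{Claude}
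\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, He, Wang, and Yuan proved that the multidimensional compressible Euler-Poisson equations, for gaseous stars and for plasmas, have global finite-energy solutions for large spherically symmetric initial data. We give a short proof of this theorem, with the same dimensions, adiabatic exponents, and critical mass. Our approximate solutions solve a semilinear parabolic system on an annulus with two reflecting walls. For fixed viscosity they obey a pointwise bound that does not depend on the outer radius. The outer wall can therefore be placed last, and so far away that it does not affect the estimates. No free boundary problem, BD entropy, or intermediate Navier-Stokes limit is needed. As in the original proof, strong convergence comes from the one-dimensional compactness theorem of Chen and Perepelitsa.
\end{abstract}

\maketitle
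\tableofcontents

\section{Introduction}

This paper deals with the compressible Euler-Poisson equations (CEPEs) in $\R^n$, $n\ge3$:
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\dv\M=0,\\
\partial_t\M+\dv\big(\frac{\M\otimes\M}{\rho}\big)+\nabla p+\rho\nabla\Phi=\mathbf 0,\\
\Delta\Phi=\kappa\rho .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the momentum $\M$, and the potential $\Phi$. The system describes a gaseous star when $\kappa=1$ and a plasma when $\kappa=-1$. The pressure is polytropic, with the usual normalization:
\[
p=a_0\rho^\gamma,\qquad \gamma>1,\qquad a_0=\frac{\theta^2}{\gamma},\qquad \theta=\frac{\gamma-1}{2}.
\]
We seek solutions of the form
\begin{equation}\label{radial}
(\rho,\M,\Phi)(t,\x)=\Big(\rho(t,r),\,m(t,r)\frac{\x}{r},\,\Phi(t,r)\Big),\qquad r=|\x|,
\end{equation}
that satisfy
\begin{equation}\label{data}
(\rho,m)|_{t=0}=(\rho_0,m_0),\qquad \lim_{r\to\infty}\Phi(t,r)=0 .
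\end{equation}
For large data, shocks and vacuum must be expected, and waves may focus at the origin. Stars with $n=3$ and $\gamma<\frac43$ can even collapse; see Guo-Had\v zi\'c-Jang \cite{GHJ}.

For the one-dimensional isentropic Euler equations, bounded entropy solutions were constructed by DiPerna \cite{DiPerna}, Ding-Chen-Luo \cite{DCL}, Chen \cite{Chen86}, Lions-Perthame-Tadmor \cite{LPT}, and Lions-Perthame-Souganidis \cite{LPS}. LeFloch-Westdickenberg \cite{LW} carried compensated compactness over to finite-energy solutions for $\gamma\le\frac53$, and Chen-Perepelitsa \cite{CP10} did so for all $\gamma>1$. Spherically symmetric solutions without a force field were then obtained from artificial viscosity on expanding annuli by Chen-Perepelitsa \cite{CP15}, Chen-Schrecker \cite{CS}, and Schrecker \cite{Sch}. These schemes add a term $\delta\rho^2$ to the pressure. They also prescribe the density at the outer boundary, so they do not conserve mass.

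For CEPEs, the existence of global finite-energy solutions of \eqref{EP}--\eqref{data} is due to Chen-He-Wang-Yuan \cite{CHWY}. Their starting point is a free boundary problem for the Navier-Stokes-Poisson equations with degenerate viscosity, whose solvability rests on the arguments of Duan-Li \cite{DL}. They derive a Bresch-Desjardins (BD) entropy estimate and trace estimates on the free boundary, and show that the fluid region exhausts $\R^n$. A first limit gives weak solutions of the viscous system, and a second limit, based on \cite{CP10}, gives solutions of CEPEs. The theorem has since been extended to general pressure laws \cite{CHLWW}, along the same route, and to Riesz potentials \cite{CCCY1,CCCY2}.

Our purpose is to prove the existence theorem of \cite{CHWY} more directly. We use artificial viscosity as in \cite{CP15,CS}, but we keep the pressure unchanged and put reflecting walls at both ends of an interval $a<r<b$. Mass is then conserved, and a single limit suffices. Three points need attention.
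\begin{enumerate}
\item[(i)] \emph{The density diffuses.} This produces error terms in the balance of potential energy and in the pressure estimate. All of them are controlled by the elementary inequality \eqref{sup}, which bounds $\|\rho\|_{L^\infty}^{\gamma+1}$ by the dissipation and uses only the conservation of mass.
\item[(ii)] \emph{The outer wall reflects energy.} The local bound on $\rho|u|^3$, where $u=m/\rho$, is a flux estimate, and it is hard to obtain in the presence of an outer wall. This is why fixed walls were set aside in \cite{CHWY}. We show that, for fixed $a$ and fixed viscosity $\eps$, the wave speeds are bounded by a number $\Gamma$ \emph{independent of $b$}. The wall contributes $O(\Gamma/b)$ to the flux estimate, so it is enough to choose first $a$, then $\eps$, and then $b\ge\Gamma$.
\item[(iii)] \emph{The approximate problem must be solved globally.} The number $\Gamma$ comes from the same entropy identity as the other estimates, and the heat kernel then keeps the density positive. Only local theory for semilinear parabolic equations is quoted.
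\end{enumerate}

Several ingredients are borrowed. The entropy formulas and the generator $s|s|$ come from \cite{LPT}, and the multipliers in the two higher integrability estimates follow \cite{LW,CP10}. A time-integrated bound on $\|\rho\|_{L^\infty}$ was used to close a maximum principle in \cite{CP15,CS}. The lower bound for the density through $\log\rho$ is a known device; see Lu \cite{Lu}. The continuity argument below the critical mass and the cut-off at the origin are those of \cite{CHWY}. The only deep result that we quote is the compactness theorem of \cite{CP10}. It involves neither the geometry nor the potential, and \cite{CHWY} quotes it in the same way.

The plan is as follows. In \S2 we state the main theorem and the compactness theorem. In \S3 we construct the approximate solutions and estimate them. In \S4 we pass to the limit. Appendix A contains the bound on the potential energy and the approximation of the initial data.

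Throughout, $\omega_n$ is the area of the unit sphere in $\R^n$, and
\[
A(r):=\omega_nr^{n-1},\qquad h(r):=\frac{A'(r)}{A(r)}=\frac{n-1}{r},\qquad c:=\rho^\theta .
\]
We set $u=m/\rho$ where $\rho>0$ and $u=0$ elsewhere. The subscript in $C_0^k$ denotes compact support. Constants may depend on $(n,\gamma)$ without mention.

\section{The Cauchy Problem and the Main Theorem}

For a radial state $(\rho,m)$ of finite mass, define the enclosed mass, the mechanical energy, and the field energy by
\[
X(r):=\int_0^rA\rho\dd z,\qquad
\E:=\int_0^\infty A\eta^*\dd r,\qquad
\W:=\frac12\int_0^\infty\frac{X^2}{A}\dd r,
\]
where $\eta^*:=\frac12\rho u^2+\frac{p}{\gamma-1}$. The associated potential is
\begin{equation}\label{Phi}
\Phi(r)=-\kappa\int_r^\infty\frac{X}{A}\dd z .
\end{equation}
It vanishes at infinity, and $A\Phi_r=\kappa X$, so that $\W=\frac12\|\nabla\Phi\|_{L^2(\R^n)}^2$. If $\W<\infty$, and $\bar\xi(r)$ is the spherical mean of $\xi\in C_0^1(\R^n)$, then $\int\nabla\Phi\cdot\nabla\xi\dd\x=\kappa\int_0^\infty X\bar\xi'\dd r$. Integrating by parts gives
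\begin{equation}\label{poisson}
\int_{\R^n}\nabla\Phi\cdot\nabla\xi\dd\x=-\kappa\int_{\R^n}\rho\,\xi\dd\x .
\end{equation}

Let $\E_0$ and $\W_0$ be the energies of the initial data, where $\rho_0\ge0$ and $m_0=0$ on $\{\rho_0=0\}$. We assume that
\begin{equation}\label{finite}
M:=\int_0^\infty A\rho_0\dd r<\infty,\qquad
E_0<\infty,\qquad\text{where }\,
E_0:=\begin{cases}\E_0+\W_0&\text{if }\kappa=-1,\\ \E_0&\text{if }\kappa=1 .\end{cases}
\end{equation}
The case $M=0$ is trivial, so let $M>0$. The following notion of solution is that of \cite{CHWY}.

\begin{definition}\label{def}
A measurable triple $(\rho,\M,\Phi)$ of the form \eqref{radial}, with $\Phi\to0$ as $r\to\infty$, is a \emph{finite-energy solution} of \eqref{EP}--\eqref{data} if it has the following properties.
\begin{enumerate}
\item[(i)] $\rho\ge0$ a.e., and both $\M$ and $\M/\sqrt\rho$ vanish a.e. on $\{\rho=0\}$.
\item[(ii)] For a.e. $t>0$,
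\[
\E(t)+\W(t)\le C(M,E_0),\qquad \E(t)-\kappa\W(t)\le\E_0-\kappa\W_0 .
\]
In particular, $\E(t)+\W(t)\le E_0$ when $\kappa=-1$.
\item[(iii)] For every $\zeta\in C^1_0([0,\infty)\times\R^n)$,
\[
\int_0^\infty\!\!\int_{\R^n}(\rho\zeta_t+\M\cdot\nabla\zeta)\dd\x\dd t+\int_{\R^n}\rho_0\,\zeta(0,\x)\dd\x=0 .
\]
\item[(iv)] For every $\Psi\in C^1_0([0,\infty)\times\R^n;\R^n)$, with $\M_0=m_0\x/r$,
\begin{multline*}
\int_0^\infty\!\!\int_{\R^n}\Big(\M\cdot\Psi_t+\frac{\M}{\sqrt\rho}\cdot\Big(\frac{\M}{\sqrt\rho}\cdot\nabla\Big)\Psi+p\dv\Psi\Big)\dd\x\dd t
+\int_{\R^n}\M_0\cdot\Psi(0,\x)\dd\x\\
=\int_0^\infty\!\!\int_{\R^n}\rho\nabla\Phi\cdot\Psi\dd\x\dd t .
\end{multline*}
\item[(v)] For a.e. $t>0$, identity \eqref{poisson} holds for every $\xi\in C_0^1(\R^n)$.
\end{enumerate}
\end{definition}

For $\gamma>\frac{2n}{n+2}$, put
\[
\beta:=\frac{n-2}{n(\gamma-1)},\qquad \alpha:=2-\beta\gamma>0,\qquad
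B:=\frac{2\,\omega_{n+1}^{-2/n}}{n(n-2)}\Big(\frac{\gamma-1}{a_0}\Big)^{\beta}.
\]
Thus $\beta<1$ exactly when $\gamma>\frac{2(n-1)}n$. For $\beta\ge1$, the critical mass is
\begin{equation}\label{Mc}
M_{\rm c}(\gamma):=
\begin{cases}
B^{-1/\alpha}&\text{if }\beta=1,\\[1mm]
(\beta B)^{-1/\alpha}\Big(\dfrac{\beta E_0}{\beta-1}\Big)^{-(\beta-1)/\alpha}&\text{if }\beta>1 .
\end{cases}
\end{equation}
This is the critical mass of \cite{CHWY}, where the constant $B_{n,\gamma}=\omega_n^{\beta-1}B$ is used instead of $B$.

\begin{theorem}[Main Theorem]\label{main}
Let $n\ge3$, and let the spherically symmetric initial data satisfy \eqref{finite}. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa=-1$ and $\gamma>1$;
\item[(b)] $\kappa=1$, and either $\gamma>\frac{2(n-1)}n$, or $\frac{2n}{n+2}<\gamma\le\frac{2(n-1)}n$ and $M<M_{\rm c}(\gamma)$.
\end{enumerate}
Then \eqref{EP}--\eqref{data} has a global finite-energy solution in the sense of Definition \ref{def}.
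\end{theorem}

\begin{remark}
This is Main Theorem I of \cite{CHWY}, except that in case (a) we do not need the assumption $\rho_0\in L^{\frac{2n}{n+2}}(\R^n)$. By Definition \ref{def}(ii), $\rho\in L^\infty(0,\infty;L^\gamma(\R^n))$, so no delta measure forms at the origin. We shall also see that $\rho\nabla\Phi\in L^1((0,T)\times\R^n)$ for every $T$. Hence all integrals in Definition \ref{def} converge absolutely.
\end{remark}

\begin{remark}
In \cite{CHWY}, Theorem \ref{main} is deduced from a second theorem on the inviscid limit of the Navier-Stokes-Poisson equations. That result has its own interest. We neither use it nor reprove it.
\end{remark}

We next recall the weak entropies \cite{LPT}. Let $\mu$ be the probability measure on $[-1,1]$ with density proportional to $(1-s^2)^{\frac{1-\theta}{2\theta}}$. The exponent exceeds $-\frac12$, so this density is square integrable. Write $\av{\cdot}$ for integration in $s$ with respect to $\mu$, and set $v:=u+cs$. A function $\psi$ generates the pair
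\begin{equation}\label{pair}
\eta^\psi:=\rho\av{\psi(v)},\qquad q^\psi:=\rho\av{(u+\theta cs)\psi(v)} .
\end{equation}
Integration by parts gives
\begin{equation}\label{ibp}
(1+\theta)\av{sf(s)}=\theta\av{(1-s^2)f'(s)} .
\end{equation}
In particular, $\av{s^2}=\theta/\gamma$, so that $\psi(s)=\frac12s^2$ generates $\eta^*$.

\begin{theorem}[Chen-Perepelitsa {\cite[\S5--\S7]{CP10}}]\label{CP}
Let $\gamma>1$. Let $(\rho^j,u^j)$ be measurable functions on $(0,\infty)^2$, with $\rho^j>0$ on any given compact set when $j$ is large. Assume that
\begin{enumerate}
\item[(i)] $(\rho^j)^{\gamma+1}+(\rho^j)^{\gamma+\theta}+\rho^j|u^j|^3$ is bounded in $L^1_{\rm loc}((0,\infty)^2)$;
\item[(ii)] for each $\psi\in C_0^2(\R)$, the sequence $\partial_t\eta^\psi(\rho^j,u^j)+\partial_rq^\psi(\rho^j,u^j)$ is precompact in $H^{-1}_{\rm loc}((0,\infty)^2)$.
\end{enumerate}
Then a subsequence of $(\rho^j,\rho^ju^j)$ converges almost everywhere.
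\end{theorem}

In \cite{CP10} the argument is written for a particular approximating sequence, but it uses only (i) and (ii). It is applied in this form in \cite{CP15,CS} and in \cite[\S5]{CHWY}. As usual, local statements about a sequence refer, on each compact set, to all large $j$.

\section{Approximate Solutions and Their Uniform Estimates}

Fix an integer $j\ge1$. Lemma \ref{approx} provides numbers $a=a_j\in(0,\frac1j)$ and $b_j^*\ge j+1$, and for each $b\ge b_j^*$ it provides smooth initial data on $[a,b]$. For $\eps\in(0,1]$, we solve with these data the problem
\begin{equation}\label{visc}
\begin{cases}
(A\rho)_t+(Am)_r=\eps(A\rho_r)_r,\\
(Am)_t+(A\rho u^2)_r+Ap_r+\kappa\rho X=\eps(Am_r)_r,\\
\rho_r=m=0\qquad\text{at }r=a\text{ and }r=b .
\end{cases}
\end{equation}
The functions $\rho$ and $m$ are extended by zero outside $[a,b]$ when $X$, $\E$, and $\W$ are computed. In this section, integrals without limits are taken over $(a,b)$ with respect to $r$. \emph{The letter $C_j$ denotes constants that may depend on $j$ and on $(\rho_0,m_0)$, but not on $\eps$ or $b$.}

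With $U=(\rho,m)$, the system has the form $U_t=\eps U_{rr}+N(U)$, with a Neumann condition for $\rho$ and a Dirichlet condition for $m$. The map $N:H^1\times H_0^1\to L^2\times L^2$ is Lipschitz on each set where $\rho>0$ and $\|U\|_{H^1}+\|1/\rho\|_{L^\infty}$ is bounded. The local theory of semilinear parabolic equations \cite[Chapter 3]{Henry} therefore gives a maximal solution
\[
U\in C([0,T_*);H^1)\cap C((0,T_*);H^2)\cap C^1((0,T_*);L^2),\qquad \rho>0 .
\]
If $T_*<\infty$, then $\|U\|_{H^1}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T_*)$. This regularity justifies the calculations below. The first equation and the boundary conditions give
\begin{equation}\label{X}
X_r=A\rho,\qquad X_t=-Am+\eps A\rho_r,\qquad 0\le X\le M':=\int A\rho\le M+\frac1j ,
\end{equation}
where $M'$ is independent of $t$.

\begin{lemma}[Entropy balance]\label{entropy}
Let $\psi\in C^2(\R)$ or $\psi(s)=\frac12s|s|$. Then $(\eta,q)=(\eta^\psi,q^\psi)$ satisfies
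\begin{equation}\label{bal}
(A\eta)_t+(Aq)_r+A'G+\kappa X\rho\av{\psi'(v)}=\eps(A\eta_r)_r-\eps A\HH,
\end{equation}
where
\[
G:=\theta\rho c\,\av{s\,(u\psi'(v)-\psi(v))},\qquad
\HH:=\rho\,\av{\psi''(v)(u_r^2+2su_rc_r+c_r^2)} .
\]
We have $|\HH|\le\|\psi''\|_{L^\infty}\,\rho(u_r^2+c_r^2)$, and $\HH\ge0$ if $\psi$ is convex. If $\psi$ is even, then $q=\eta_r=0$ at $r=a$ and $r=b$.
\end{lemma}

\begin{proof}
Regard $\eta$ and $q$ as functions of $(\rho,u)$. They are $C^2$ for $\rho>0$; for $\psi=\frac12s|s|$ this holds because $\mu$ has no atoms. Differentiating \eqref{pair} and using \eqref{ibp}, we find
\begin{gather*}
q_\rho=u\eta_\rho+\theta^2\rho^{2\theta-1}\eta_u,\qquad q_u=\rho\eta_\rho+u\eta_u,\qquad \rho u\eta_\rho-q=G,\qquad \eta_u=\rho\av{\psi'},\\
\eta_{\rho\rho}=\theta^2\rho^{2\theta-1}\av{\psi''},\qquad \eta_{\rho u}-\rho^{-1}\eta_u=\theta c\av{s\psi''},\qquad \eta_{uu}=\rho\av{\psi''}.
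\end{gather*}
With $L:=\partial_r^2+h\partial_r$, system \eqref{visc} reads
\begin{align*}
\rho_t+u\rho_r+\rho u_r+h\rho u&=\eps L\rho,\\
u_t+uu_r+\theta^2\rho^{2\theta-1}\rho_r+\kappa X/A&=\eps\,(Lu+2\rho^{-1}\rho_ru_r).
\end{align*}
Multiply these equations by $A\eta_\rho$ and $A\eta_u$, and add. The left side becomes that of \eqref{bal}. The right side becomes
\[
\eps A\big(L\eta-\eta_{\rho\rho}\rho_r^2-2(\eta_{\rho u}-\rho^{-1}\eta_u)\rho_ru_r-\eta_{uu}u_r^2\big)=\eps A(L\eta-\HH).
\]
The claims about $\HH$ hold because $u_r^2+2su_rc_r+c_r^2$ is nonnegative for $|s|\le1$ and has mean $u_r^2+c_r^2$. At the walls $u=\rho_r=0$. If $\psi$ is even, then $q$ and $\eta_u$ vanish at $u=0$ by the symmetry of $\mu$.
\end{proof}

\begin{lemma}[Basic energy estimate]\label{energy}
Let $\D(t):=\int A\rho(u_r^2+c_r^2)$. There is a constant $C_0=C_0(M,E_0)$ and, for each large $j$, a number $\eps_j^*\in(0,1]$ with the following property. If $\eps\le\eps_j^*$, $b\ge b_j^*$, $t\le j$, and $t<T_*$, then
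\begin{gather}
\E(t)-\kappa\W(t)\le\E_0-\kappa\W_0+\frac2j,\label{en1}\\
\E(t)+\W(t)+\eps\int_0^t\D\dd\tau\le C_0,\qquad
\eps\int_0^t\|\rho\|_{L^\infty}^{\gamma+1}\dd\tau\le C_j .\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
The proof has three steps.

1. Since $[1,2]\subset[a,b]$, we have $\min\rho\le M'/\int_1^2A\dd r$. Also
\[
\int|(\rho^{1+\theta})_r|=\frac{1+\theta}{\theta}\int\rho|c_r|\le\frac{1+\theta}{\theta A(a)}\,(M'\D)^{1/2}.
\]
As $2(1+\theta)=\gamma+1$, it follows that
\begin{equation}\label{sup}
\|\rho(t)\|_{L^\infty}^{\gamma+1}\le C_j\big(1+\D(t)\big).
\end{equation}
Hence the second bound in \eqref{en2} follows from the first.

2. For $\psi=\frac12s^2$ we have $G=0$ and $\int A\HH=\D$. From \eqref{bal} and \eqref{X},
\[
\E'+\eps\D=-\kappa\int Xm,\qquad \W'=\int X(-m+\eps\rho_r).
\]
Therefore, by \eqref{sup} and Young's inequality,
\[
(\E-\kappa\W)'+\eps\D=\kappa\eps\Big(\int A\rho^2-M'\rho(t,b)\Big)\le\eps M'\|\rho\|_{L^\infty}\le\frac\eps2\D+C_j\eps .
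\]
Choose $\eps_j^*$ so that $C_j\eps_j^*\le j^{-2}$. Integrating and using \eqref{close}, we get
\begin{equation}\label{en3}
\E(t)-\kappa\W(t)+\frac\eps2\int_0^t\D\dd\tau\le\E_0-\kappa\W_0+\frac2j\le E_0+\frac2j .
\end{equation}
This proves \eqref{en1}, and also \eqref{en2} when $\kappa=-1$.

3. Let $\kappa=1$. There is $\Lambda=\Lambda(M,E_0)>0$ such that
\[
\Lambda-BM^\alpha\Lambda^\beta>E_0 .
\]
Indeed, any large $\Lambda$ works if $\beta<1$, or if $\beta=1$ and $M<M_{\rm c}$. If $\beta>1$, take $\Lambda=\beta E_0/(\beta-1)$; the inequality is then exactly $M<M_{\rm c}$. For large $j$, we still have $\Lambda-B(M+\frac1j)^\alpha\Lambda^\beta>E_0+\frac2j$, and in particular $\E(0)<\Lambda$. Lemma \ref{sob} gives $\W\le B(M+\frac1j)^\alpha\E^\beta$, so $\E(t)=\Lambda$ would contradict \eqref{en3}. By continuity, $\E(t)<\Lambda$. This bounds $\W(t)$, and then \eqref{en3} bounds the dissipation.
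\end{proof}

\begin{lemma}[Pointwise bound and solvability]\label{global}
Let $j$ be large and $\eps\le\eps_j^*$. There is $\Gamma=\Gamma(j,\eps)$ such that, for every $b\ge b_j^*$, we have $T_*>j$ and
\begin{equation}\label{Gamma}
|u|+\rho^\theta\le\Gamma\qquad\text{on }[0,j]\times[a,b].
\end{equation}
\end{lemma}

\begin{proof}
Let $t\le j$ and $t<T_*$.

1. For an integer $k\ge1$, take the even convex function $\psi(s)=(1+s^2)^k$. It satisfies $|\psi'|\le k\psi$ and $|s\psi'|\le2k\psi$. Since $|u|\le|v|+c$, we obtain
\[
|G|\le k\theta c(3+c)\,\eta,\qquad \rho|\av{\psi'(v)}|\le k\eta .
\]
Moreover, $A'+X\le C_jA$ on $[a,b]$, and $c(3+c)\le4(1+\rho^{\gamma+1})$. Integrating \eqref{bal} over $(a,b)$ thus yields
\[
\frac{\rm d}{{\rm d}t}\int A\eta\le kC_j\big(1+\|\rho\|_{L^\infty}^{\gamma+1}\big)\int A\eta .
\]
By Gronwall's inequality and \eqref{en2},
\[
\Big(\int A\eta(t)\Big)^{1/k}\le e^{C_j/\eps}\Big(\int A\eta(0)\Big)^{1/k}.
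\]
The left side is the $L^k$ norm of $1+(u+cs)^2$ with respect to the finite measure $A\rho\dd r\dd\mu$, whose support is $[a,b]\times[-1,1]$. As $k\to\infty$, it tends to $\max_r\big(1+(|u|+c)^2\big)$. The same holds at $t=0$, where this maximum is at most $C_j$ by Lemma \ref{approx}. This proves \eqref{Gamma} for $t\le j$, $t<T_*$, with $\Gamma$ independent of $b$.

2. It remains to exclude $T_*\le j$. Here constants may depend on all the parameters. The function $y:=-\log\rho$ satisfies $y_r=0$ at the walls, and
\[
y_t-\eps y_{rr}=u_r+hu+(\eps h-u)y_r-\eps y_r^2\le u_r+hu+\frac{(\eps h-u)^2}{4\eps}\le u_r+C .
\]
Let $S(t)$ be the Neumann heat semigroup of $\eps\partial_r^2$ on $(a,b)$. It preserves order and constants. For $f\in H_0^1(a,b)$ it satisfies $\|S(t)f_r\|_{L^\infty}\le(\pi\eps t)^{-1/2}\|f\|_{L^\infty}$; to see this, reflect $f$ oddly across the endpoints and move the derivative onto the Gaussian kernel. Duhamel's formula now gives
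\[
y(t,r)\le\max y(0,\cdot)+2\Gamma\Big(\frac t{\pi\eps}\Big)^{1/2}+Ct .
\]
Thus $\rho$, $1/\rho$, and $u$ are bounded, and so $|N(U)|\le C(1+|U_r|)$. Multiplying the system by $U_{rr}$ gives $\frac{\rm d}{{\rm d}t}\|U_r\|_{L^2}^2\le C(1+\|U_r\|_{L^2}^2)$. Hence $\|U\|_{H^1}$ is bounded as well, and $T_*\le j$ is impossible.
\end{proof}

\begin{lemma}[Smallness of the viscous terms]\label{small}
Under the assumptions of Lemma \ref{global},
\begin{equation}\label{err}
\int_0^j\!\!\int A\big(\eps\rho^2(|u|+|u_r|)+\eps^2\rho_r^2\big)\dd t\le C_j\,\eps^{\theta/(\gamma+1)} .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality in time and \eqref{en2},
\[
\eps\int_0^j\!\!\int A\rho^3\dd t\le M'\eps\int_0^j\|\rho\|_{L^\infty}^2\dd t\le C_j\,\eps^{1-\frac2{\gamma+1}}=C_j\,\eps^{\frac{2\theta}{\gamma+1}} .
\]
Since also $\eps\int_0^j\!\int A\rho(u^2+u_r^2)\dd t\le C_j$, the Cauchy-Schwarz inequality bounds the first term in \eqref{err}. Next, multiplying the first equation of \eqref{visc} by $\rho$ gives
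\[
\frac12\frac{\rm d}{{\rm d}t}\int A\rho^2+\eps\int A\rho_r^2=-\frac12\int\rho^2(Au)_r\le C_j\int A\rho^2(|u|+|u_r|).
\]
Multiply by $\eps$ and integrate in time. Since $\int A\rho^2\le C_j$ at $t=0$, this bounds the second term.
\end{proof}

We now fix the parameters, in the following order. For each large $j$, choose $\eps=\eps_j\le\min\{\eps_j^*,\frac1j\}$ so small that the right side of \eqref{err} is at most $\frac1j$. Then set
\begin{equation}\label{b}
b=b_j:=\max\{b_j^*,\,\Gamma(j,\eps_j)\}.
\end{equation}
Let $(\rho^j,m^j)$ be the resulting solution, extended by zero outside $[0,j]\times[a_j,b_j]$. In the next three lemmas we omit the index $j$. We fix $T>0$ and $0<d<D$, and take $j$ so large that $T<j$, $a<d/2$, and $b\ge4D$. The constants $C$ may depend on $(T,d,D,M,E_0)$, but not on $j$.

\begin{lemma}[Higher integrability of the density]\label{dens}
$\displaystyle\int_0^T\!\!\int_d^D\rho^{\gamma+1}\dd r\dd t\le C$.
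\end{lemma}

\begin{proof}
Take $\varphi\in C_0^\infty((d/2,2D))$ with $\varphi\ge0$ and $\varphi=1$ on $[d,D]$. Multiply the second equation of \eqref{visc} by $\varphi X$ and use \eqref{X}. The two terms $\pm A^2\varphi m^2$ cancel, and $m\rho_r-\rho m_r=-\rho^2u_r$. This leaves
\begin{align*}
\frac{\rm d}{{\rm d}t}\int Am\varphi X={}&\int A^2\varphi\rho p+\eps\int A^2\rho^2(\varphi'u-\varphi u_r)\\
&+\int X\big(A\rho u^2\varphi'+p(A\varphi)'-\kappa X\rho\varphi+\eps m(A\varphi')'\big).
\end{align*}
Since $0\le X\le M+1$ and $|m|\le\rho+\eta^*$, the last integral and $\int Am\varphi X$ are bounded by \eqref{en2}. The time integral of the second term on the right is bounded by \eqref{err}. Integration over $(0,T)$ gives the result.
\end{proof}

\begin{lemma}[Higher integrability of the velocity]\label{vel}
$\displaystyle\int_0^T\!\!\int_d^D\big(\rho|u|^3+\rho^{\gamma+\theta}\big)\dd r\dd t\le C$.
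\end{lemma}

\begin{proof}
Take $\psi(s)=\frac12s|s|$ in Lemma \ref{entropy}.

1. Let $\sigma\ge0$. By considering the cases $\sigma\le|u|$ and $\sigma>|u|$, one checks that
\begin{gather*}
u\big(\psi(u+\sigma)+\psi(u-\sigma)\big)\ge|u|^3,\qquad \psi(u+\sigma)-\psi(u-\sigma)\ge\sigma^2,\\
(u\psi'-\psi)(u+\sigma)-(u\psi'-\psi)(u-\sigma)=-(\sigma^2-u^2)_+ .
\end{gather*}
Put $\sigma=c|s|$ and use the symmetry of $\mu$. Since $\rho c^3=\rho^{\gamma+\theta}$, we obtain
\begin{equation}\label{qG}
q\ge\frac12\rho|u|^3+\frac\theta2\av{|s|^3}\,\rho^{\gamma+\theta},\qquad G\le0 .
\end{equation}
From $|\psi(v)|=\frac12v^2$, $|\psi'(v)|\le1+\frac12v^2$, $|\psi''|\le1$, and \eqref{Gamma}, we also have
\begin{equation}\label{qup}
|\eta|\le\eta^*,\qquad \rho|\av{\psi'}|\le\rho+\eta^*,\qquad |\HH|\le\rho(u_r^2+c_r^2),\qquad q\le(1+\theta)\Gamma\eta^* .
\end{equation}

2. Let $f$ be smooth and nondecreasing, with $f=0$ on $[0,d/2]$, $f'>0$ on $[d,D]$, and $f=1$ on $[2D,\infty)$. Let $g$ be smooth, with $0\le g\le1$, $g=1$ on $[0,\frac12]$, and $g=0$ on $[\frac34,\infty)$. The function $\varphi(r):=f(r)g(r/b)$ has compact support in $(a,b)$, and
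\[
0\le\varphi\le1,\qquad \varphi'\ge f'-\frac Cb,\qquad X\varphi+|(A\varphi')'|\le CA .
\]
Multiply \eqref{bal} by $\varphi$ and integrate:
\[
\int_0^T\!\!\int Aq\varphi'\dd t=\Big[\int A\eta\varphi\Big]_0^T
+\int_0^T\!\!\int\Big(A'G\varphi+\kappa X\rho\av{\psi'}\varphi-\eps\eta(A\varphi')'+\eps A\HH\varphi\Big)\dd t .
\]
The term containing $G$ is nonpositive. The other terms on the right are bounded by \eqref{qup} and \eqref{en2}. Since $q\ge0$, it follows that
\[
\int_0^T\!\!\int Aqf'\dd t\le C+\frac Cb\int_0^T\!\!\int Aq\dd t\le C+\frac{C\Gamma}{b}\le C,
\]
where the last step uses \eqref{b}. Together with \eqref{qG}, this proves the lemma.
\end{proof}

\section{Compactness and Proof of the Main Theorem}

\subsection{$H^{-1}_{\rm loc}$-compactness}

\begin{lemma}\label{compact}
For each $\psi\in C_0^2(\R)$, the sequence $\partial_t\eta^\psi(\rho^j,u^j)+\partial_rq^\psi(\rho^j,u^j)$ is precompact in $H^{-1}_{\rm loc}((0,\infty)^2)$.
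\end{lemma}

\begin{proof}
We work on $\Omega=(0,T)\times(d,D)$, and let $C$ depend also on $\psi$. Dividing \eqref{bal} by $A$ gives
\[
\eta_t+q_r=(\eps\eta_r)_r+R,\qquad
R:=\eps h\eta_r-h(q+G)-\frac{\kappa X}{A}\rho\av{\psi'}-\eps\HH .
\]
We have $|\eta_r|\le C(|\rho_r|+\rho|u_r|+\rho|c_r|)$. By \eqref{err}, $\eps\rho_r\to0$ in $L^2(\Omega)$. By H\"older's inequality, \eqref{en2}, and Lemma \ref{dens},
\[
\big\|\eps\rho(|u_r|+|c_r|)\big\|_{L^{4/3}(\Omega)}
\le\sqrt\eps\,\|\sqrt\rho\|_{L^4(\Omega)}\big\|\sqrt{\eps\rho}\,(|u_r|+|c_r|)\big\|_{L^2(\Omega)}\le C\sqrt\eps .
\]
Thus $\eps\eta_r\to0$ in $L^{4/3}(\Omega)$. Moreover,
\[
|q+G|=\big|\rho u\av{\psi(v)+\theta cs\psi'(v)}\big|\le C(\rho+\eta^*),
\]
so $R$ is bounded in $L^1(\Omega)$ by \eqref{en2}. In two dimensions, $L^1(\Omega)$ embeds compactly in $W^{-1,4/3}(\Omega)$. Hence $\eta_t+q_r$ is precompact in $W^{-1,4/3}(\Omega)$.

Since the density of $\mu$ is square integrable, $\av{|\psi(u+cs)|}\le Cc^{-1/2}$. Writing $u+\theta cs=v+(\theta-1)cs$, we get
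\[
|\eta|+|q|\le C(\rho+\rho^{1+\theta/2}).
\]
By Lemma \ref{dens}, $\eta_t+q_r$ is therefore bounded in $W^{-1,\ell}(\Omega)$, where $\ell=\frac{2+2\theta}{1+\theta/2}>2$. By Murat's interpolation lemma \cite{Murat,DCL}, a sequence that is precompact in $W^{-1,4/3}(\Omega)$ and bounded in $W^{-1,\ell}(\Omega)$ for some $\ell>2$ is precompact in $H^{-1}_{\rm loc}(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We proceed in five steps.

\smallskip
1. \emph{Strong convergence.} By Lemmas \ref{dens}, \ref{vel}, and \ref{compact}, Theorem \ref{CP} applies. Along a subsequence, $(\rho^j,m^j)\to(\rho,m)$ a.e., with $\rho\ge0$. By \eqref{en2} and Fatou's lemma, $\liminf\rho^j(u^j)^2$ is finite a.e. Hence $m=0$ a.e. on $\{\rho=0\}$, and $\rho u^2\le\liminf\rho^j(u^j)^2$ a.e. Define $\M=m\x/r$ and $\M/\sqrt\rho=\sqrt\rho\,u\,\x/r$, and define $\Phi$ by \eqref{Phi}. Property (i) of Definition \ref{def} holds.

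The energy bound controls $\rho^j(t)$ in $L^\gamma(\R^n)$ and $m^j(t)$ in $L^{\frac{2\gamma}{\gamma+1}}(\R^n)$. Both exponents exceed $1$, so Vitali's theorem gives convergence up to the origin:
\begin{equation}\label{conv1}
(\rho^j,m^j)\to(\rho,m)\qquad\text{in }L^1\big((0,T)\times(0,D);A\dd r\dd t\big).
\end{equation}
For the same reason, $X^j(t,r)\to X(t,r)$ for a.e. $t$ and every $r$.

Let $\Omega=(0,T)\times(d,D)$. By Lemma \ref{vel} and H\"older's inequality, every measurable $S\subset\Omega$ satisfies
\[
\iint_S\rho^j(u^j)^2\le C\Big(\iint_S\rho^j\Big)^{1/3}.
\]
Thus $\rho^j(u^j)^2$ is equi-integrable on $\Omega$ and tends to $0$ in $L^1(\Omega\cap\{\rho=0\})$. On $\{\rho>0\}$ it converges a.e. to $\rho u^2$. Using Lemma \ref{dens} for the pressure, we conclude that
\begin{equation}\label{conv2}
\big(\rho^j(u^j)^2,\ p(\rho^j),\ \rho^jX^j\big)\to(\rho u^2,\ p(\rho),\ \rho X)\qquad\text{in }L^1(\Omega).
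\end{equation}

\smallskip
2. \emph{The energy and the Poisson equation.} For a.e. $t$, Fatou's lemma gives $\int_0^\infty A\rho\dd r\le M$, $\E\le\liminf\E^j$, and $\W\le\liminf\W^j$. Hence $\E+\W\le C_0$, and (v) follows from \eqref{poisson}. When $\kappa=-1$, property (ii) follows from \eqref{en1}.

When $\kappa=1$, the number $\nu:=n+2-\frac{2n}\gamma$ is positive. For any radial density, H\"older's inequality gives
\begin{equation}\label{holder}
\frac{X(r)^2}{A(r)}\le Cr^{\nu-1}\Big(\int_0^rAp\dd z\Big)^{2/\gamma}.
\end{equation}
Thus $(X^j)^2/A\le C\min\{r^{\nu-1},r^{1-n}\}$, which is integrable on $(0,\infty)$. By dominated convergence, $\W^j(t)\to\W(t)$ for a.e. $t$, and (ii) again follows from \eqref{en1}.

\smallskip
3. \emph{The mass equation.} Let $\bar\zeta(t,r)$ be the spherical mean of $\zeta\in C_0^1([0,\infty)\times\R^n)$. The flux $m^j-\eps_j\rho^j_r$ vanishes at both walls. Hence, for large $j$,
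\[
\int_0^\infty\!\!\int_{a_j}^{b_j}A\big(\rho^j\bar\zeta_t+m^j\bar\zeta_r-\eps_j\rho^j_r\bar\zeta_r\big)\dd r\dd t+\int_{a_j}^{b_j}A(\rho^j\bar\zeta)|_{t=0}\dd r=0 .
\]
The viscous term tends to zero by \eqref{err}. The other terms converge by \eqref{conv1} and \eqref{close}. Since $\bar\zeta_r$ is the spherical mean of $\nabla\zeta\cdot\x/r$, the limit is (iii).

\smallskip
4. \emph{The radial momentum equation.} Multiply the second equation of \eqref{visc} by a function $\varphi\in C_0^\infty([0,\infty)\times(0,\infty))$. The viscous term becomes $\eps_j\iint m^j(A\varphi_r)_r$, which tends to zero. By \eqref{conv1}, \eqref{conv2}, and \eqref{close},
\begin{equation}\label{mom}
\int_0^\infty\!\!\int_0^\infty\Big(Am\varphi_t+A(\rho u^2+p)\varphi_r+Ahp\,\varphi-\kappa\rho X\varphi\Big)\dd r\dd t+\int_0^\infty Am_0\,\varphi(0,r)\dd r=0 .
\end{equation}
By density, this holds for $\varphi\in C_0^1([0,\infty)\times(0,\infty))$.

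To remove the restriction on the support, we need a bound on the force. If $w(r)\ge0$ is nondecreasing, then $w(r)/A(r)\le(n-1)\int_r^\infty\frac{w(z)}{zA(z)}\dd z$. Since $A\rho X=\frac12(X^2)_r$, Tonelli's theorem yields
\begin{equation}\label{tonelli}
\int_0^\infty\rho Xw\dd r\le\frac{n-1}2\int_0^\infty\frac{X^2w}{rA}\dd r .
\end{equation}
The choice $w=r$ gives $\int_0^\infty r\rho X\dd r\le(n-1)\W$. Therefore
\[
A(|m|+\rho u^2+p)+r\rho X\in L^1\big((0,T)\times(0,\infty)\big)\qquad\text{for every }T .
\]

Let $\mathcal T$ be the class of functions $\varphi\in C^1([0,\infty)^2)$ that are bounded together with their first derivatives, and that vanish for $r=0$ and for large $t$. Take smooth cut-offs $\chi_k(r)\in[0,1]$ supported in $[\frac1k,2k]$, equal to $1$ on $[\frac2k,k]$, and with $r|\chi_k'|\le C$. If $\varphi\in\mathcal T$, then $|\varphi|\le Cr$. Hence $\varphi\chi_k/r$ and the first derivatives of $\varphi\chi_k$ are bounded uniformly in $k$. By dominated convergence, \eqref{mom} holds for every $\varphi\in\mathcal T$.

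\smallskip
5. \emph{The momentum equation in $\R^n$.} We first show that $\rho\nabla\Phi$ is integrable up to the origin. Let $\vartheta\in C_0^1([0,\infty))$ be nonnegative and equal to $1$ on $[0,T]$. For $\sigma>0$, put $w_\sigma(r)=r/(r+\sigma)$ and
\[
P_\sigma:=\iint\vartheta Ap\,\frac{w_\sigma}{r}\dd r\dd t,\qquad F_\sigma:=\iint\vartheta\rho Xw_\sigma\dd r\dd t .
\]
Both are finite by Step 4. Use $\varphi=\vartheta w_\sigma\in\mathcal T$ in \eqref{mom}. Since $0\le w_\sigma\le1$ and $w_\sigma'\ge0$, we obtain
\begin{equation}\label{PF}
(n-1)P_\sigma-\kappa F_\sigma\le C,
\end{equation}
with $C$ independent of $\sigma$. When $\kappa=-1$, this bounds $F_\sigma$.

When $\kappa=1$, apply \eqref{tonelli} with $w=w_\sigma$, and split the integral on the right at $r=\delta\in(0,1)$. The part $r>\delta$ is at most $(n-1)\W/\delta$. For $r<\delta$ we use \eqref{holder}. If $\gamma>2$, then $\nu>2$ and the integrand is bounded. If $\gamma\le2$, the energy bound and the fact that $w_\sigma/r$ is decreasing give
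\[
\frac{X^2w_\sigma}{rA}\le Cr^{\nu-1}\,\frac{w_\sigma(r)}{r}\int_0^rAp\dd z\le Cr^{\nu-1}\int_0^\infty Ap\,\frac{w_\sigma(z)}{z}\dd z .
\]
In both cases $F_\sigma\le C\delta^\nu P_\sigma+C/\delta$. Fix $\delta$ so that $C\delta^\nu\le1$. Then \eqref{PF} gives $(n-2)P_\sigma\le C$, and again $F_\sigma\le C$. Letting $\sigma\to0$, we find for both signs of $\kappa$ that
\[
\int_0^T\!\!\int_{\R^n}\rho|\nabla\Phi|\dd\x\dd t=\int_0^T\!\!\int_0^\infty\rho X\dd r\dd t<\infty .
\]

Finally, given $\Psi\in C_0^1([0,\infty)\times\R^n;\R^n)$, let $\varphi(t,r)$ be the mean of $\mathbf e\cdot\Psi(t,r\mathbf e)$ over the unit vectors $\mathbf e$. Then $\varphi(t,0)=0$, so $\varphi\in\mathcal T$. The mean of $\mathbf e\cdot(\mathbf e\cdot\nabla)\Psi$ is $\varphi_r$. By the divergence theorem, the mean of $\dv\Psi$ is $\varphi_r+h\varphi$. In polar coordinates, (iv) is therefore exactly \eqref{mom}. This proves Theorem \ref{main}. \qed

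\begin{remark}
The solution also satisfies local entropy inequalities away from the origin. Let $\psi\in C^2(\R)$ be convex with $\psi'$ bounded. Then $\HH\ge0$, and $|\eta|+|q|+|G|+\rho|\av{\psi'}|\le C(\rho+\eta^*)$. By Step 1, we may pass to the limit in \eqref{bal} to obtain
\[
(A\eta)_t+(Aq)_r+A'G+\kappa X\rho\av{\psi'(v)}\le0
\]
in the sense of distributions on $(0,\infty)^2$.
\end{remark}

\appendix
\section{The Field Energy and the Approximate Initial Data}

The first lemma is the estimate behind the critical mass in \cite{CHWY}.

\begin{lemma}\label{sob}
If $\gamma>\frac{2n}{n+2}$, every radial state of finite mass $M'$ satisfies $\W\le B(M')^\alpha\E^\beta$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\rho$ is bounded and has compact support. The sharp Sobolev inequality \cite[\S8.3]{LL} states that
\[
\|\Phi\|_{L^{\frac{2n}{n-2}}}^2\le S_n\|\nabla\Phi\|_{L^2}^2,\qquad S_n=\frac{4\,\omega_{n+1}^{-2/n}}{n(n-2)} .
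\]
Combining it with $\|\nabla\Phi\|_{L^2}^2=|\int\rho\Phi\dd\x|$ and H\"older's inequality, we get
\[
2\W\le S_n\|\rho\|_{L^{\frac{2n}{n+2}}}^2\le S_n\|\rho\|_{L^1}^\alpha\|\rho\|_{L^\gamma}^{\beta\gamma}.
\]
It remains to note that $\|\rho\|_{L^\gamma}^\gamma\le\frac{\gamma-1}{a_0}\E$.
\end{proof}

In particular, $\W_0<\infty$ in both cases of Theorem \ref{main}.

\begin{lemma}\label{approx}
For each $j\ge1$ there are $a_j\in(0,\frac1j)$, $b_j^*\ge j+1$, and $N_j<\infty$ with the following property. For every $b\ge b_j^*$ there are smooth functions $\rho>0$ and $u$ on $[a_j,b]$ such that $u(a_j)=u(b)=0$, $\rho+|u|\le N_j$, and, after extension by zero,
\begin{equation}\label{close}
\int_0^\infty A\big(|\rho-\rho_0|+|\rho u-m_0|\big)\dd r+|\E-\E_0|+|\W-\W_0|\le\frac1j .
\end{equation}
\end{lemma}

\begin{proof}
We modify $(\rho_0,u_0)$ three times, each time changing the left side of \eqref{close} by less than $\frac1{3j}$.

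First, multiply both functions by the indicator of the set $\{\frac1k<r<k,\ \rho_0+|u_0|\le k\}$. As $k\to\infty$, all the quantities in \eqref{close} converge by monotone convergence. We fix a large $k$.

Second, mollify both functions in $r$. The mollifications are uniformly bounded, are supported in a fixed compact subset of $(0,\infty)$, and converge a.e. Dominated convergence therefore applies. We obtain $\tilde\rho\ge0$ and $\tilde u$ in $C_0^\infty((0,\infty))$, and we choose $a_j\in(0,\frac1j)$ to the left of their supports.

Third, for $b$ to the right of these supports, take $(\rho,u)=(\tilde\rho+b^{-n-1},\tilde u)$ on $[a_j,b]$. These functions are bounded independently of $b$, and the added mass is $O(1/b)$. Hence the integral in \eqref{close} and $\E$ change by $O(1/b)$. So does $\W$, because $X$ changes uniformly by $O(1/b)$ and $\int_{a_j}^\infty A^{-1}\dd r<\infty$. It suffices to take $b_j^*$ large.
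\end{proof}

\end{document}
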